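\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mypara}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\TCW}{\mathsf{TCW}}
\newcommand{\AV}{\mathcal{A}^{K,M}_{\mathsf{valid}}}
\newcommand{\AS}{\mathcal{A}^{K,M}_{\Sys}}
\newcommand{\tc}{\curvearrowright}
\newcommand{\Forget}{\mathsf{Forget}}
\newcommand{\Rename}{\mathsf{Rename}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\nop}{\mathsf{nop}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\push}{{\downarrow}}
\newcommand{\pop}{{\uparrow}}

\title{A Short Proof of the Tree Automata Construction\\ for Timed Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akshay, Gastin, Krishna and Sarkar analyze timed pushdown automata by writing their behaviors as tree terms with $K$ colors. Their main theorem gives a tree automaton with $M^{O(K)}$ states for the good terms whose timing constraints can be met, where $M$ bounds the constants. We give a short proof. Our automaton stores one number per color, the age of the colored vertex truncated at $M$, and its transitions are the equations that ages obey. It is correct because these equations have only one solution. The same lemma, used in another monoid, gives the tree automaton for the runs of the system. We thus recover the whole emptiness test with the same bounds, and a small addition covers open guards.
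\end{abstract}

\section{Introduction}

Timed automata~\cite{AD94} are the standard model for real-time verification, and timed pushdown automata (TPDA) extend them with recursion. Emptiness of TPDA can be decided by adapting regions~\cite{AAS12} or by removing time from the stack~\cite{CL15}. Akshay, Gastin and Krishna~\cite{AGK16} took a third route, following work on untimed systems~\cite{MP11}. They view a run as a word with extra edges for its timing constraints. Such graphs have bounded tree-width, so they can be written as terms and read by tree automata.

The hard step on this route is to recognize the terms whose graph is \emph{realizable}, that is, admits time stamps that meet all constraints. In~\cite{AGK16} this is done by excluding negative cycles. The main theorem of Akshay, Gastin, Krishna and Sarkar~\cite{AGKS17} achieves $M^{O(K)}$ states on a class of terms that they call good. Their automaton stores time stamps modulo $M$, with bits that tell which distances can be recovered from the stamps. Its invariant provides each subterm with a realization of its own. At every binary node, two unrelated realizations must therefore be merged into a third, and all constraints must be verified again. The journal version~\cite{AGK18} of~\cite{AGK16} also works modulo $M$. A later treatment~\cite{AGJK19} defines realizability in a dynamic logic and invokes a satisfiability theorem. It covers open guards, but yields an $\mathsf{EXPTIME}$ procedure rather than this bound on states.

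In this paper, no subterm is given its own realization and nothing is merged. (i)~The automaton guesses one delay for each successor edge and one \emph{age} for each colored vertex. Ages obey local equations, which can be solved by one pass up the term and one pass down. Hence all guessed ages are the true ones, and the main theorem follows (Theorem~\ref{thm:valid}). Its entire proof is Section~\ref{sec:valid}. (ii)~The argument works in every monoid. Measuring ages by resets and stack operations gives the automaton for the system (Theorem~\ref{thm:sys}). Together with a direct proof of the tree-width bound (Theorem~\ref{thm:tw}), this gives the emptiness test of~\cite{AGKS17} (Theorem~\ref{thm:empty}). (iii)~Open guards, which~\cite{AGKS17} leaves to future work, take one more paragraph.

Several ingredients are known, although we prove what we use. Rounding to integer time goes back to~\cite{HMP92}, and truncating large values and ordering fractional parts to~\cite{AD94}. Long delays are shortened in~\cite{AGJK19}. Our equations form an attribute grammar in the sense of Knuth~\cite{Knu68}. The decomposition in Section~\ref{sec:tw} is a version of the one in~\cite{AGKS17}, without the game. Closest to our upward pass is the fix-point algorithm of~\cite{AGKR20}, which records the integer duration of well-nested runs; see also~\cite{AAS12b} for discrete time. If one only wants to decide emptiness for closed guards, that algorithm is already short, and we do not claim to shorten it. It works on the configurations of a given system, whereas Theorem~\ref{thm:valid} concerns every good term and involves no system.

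\section{Graphs for timed behaviors}

Fix an alphabet $\Sigma$ and an integer $M\ge2$. Until the end of Section~\ref{sec:sys}, a timing interval $I$ has the form $[a,b]$ or $[a,\infty)$ with $a,b\in\{0,\dots,M-1\}$.

\subsection{Words with timing constraints}

A \emph{word with timing constraints} (TCW) is a path $0\to1\to\dots\to n$ with $n\ge1$, whose positions are labeled in $\Sigma_\varepsilon=\Sigma\cup\{\varepsilon\}$, together with a set of \emph{timing edges} $u\tc^I v$ with $u<v$. A \emph{realization} is a non-decreasing map $\mathsf{ts}\colon\{0,\dots,n\}\to\mathbb{R}_{\ge0}$ such that $\mathsf{ts}(v)-\mathsf{ts}(u)\in I$ whenever $u\tc^Iv$. The TCW is \emph{realizable} if it has one.

\subsection{TPDA and their TCWs}

A TPDA $\Sys$ has finitely many states, among them an initial state and some final states, a finite set $X$ of clocks, and $T$ transitions. A transition $t$ has a source, a target, a letter, a guard, a set $\res(t)\subseteq X$ of clocks to reset, and a stack operation $\op(t)$. The operation is $\nop$, a push $\push_c$, or a pop $\pop^I_c$ of a symbol $c$ with age in $I$. The guard is a conjunction of conditions $x\in I$. As in the construction of~\cite{AGKS17}, there is at most one condition per clock; several can be intersected. We add a dummy transition $t_0$ from a fresh state to the initial state. It has letter $\varepsilon$, no guard, operation $\nop$, and resets all clocks.

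An \emph{abstract run} is a path of transitions $\delta(0)\delta(1)\cdots\delta(n)$, $n\ge1$, that starts with $t_0$ and ends in a final state, and whose stack operations are well nested with matching symbols. Its TCW labels $v$ with the letter of $\delta(v)$ and has the following timing edges:
\begin{itemize}
\item a \emph{clock edge} $u\tc^Iv$ for each condition $x\in I$ of $\delta(v)$, where $u<v$ is the last earlier position that resets $x$;
\item a \emph{stack edge} $u\tc^Iv$ if $\op(\delta(v))=\pop^I_c$, where $u$ is the matching push.
\end{itemize}
Let $\TCW(\Sys)$ be the set of these TCWs. The language $L(\Sys)$ consists of the timed words given by their realizations.

\section{Tree-width for timed systems}\label{sec:tw}

A \emph{$K$-term} denotes a graph in which some vertices carry distinct colors from $\{1,\dots,K\}$. The atoms are a vertex $(a,i)$ with label $a$ and color $i$, and the edges $(a,i)\to(b,j)$ and $(a,i)\tc^I(b,j)$. The operation $\Forget_i$ removes the color $i$ from its vertex, and $\Rename_{i,j}$ replaces it by an unused color $j$. The term $\tau_1\oplus\tau_2$ denotes the union of two disjoint graphs in which vertices of equal color are then fused. A graph has \emph{tree-width} less than $K$ if some $K$-term denotes it.

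As in~\cite{AGKS17}, fused vertices are understood to have the same label, and we omit labels from atoms. An automaton could check this condition at the cost of a factor $|\Sigma_\varepsilon|^K$. A subterm always means an occurrence, that is, a node of the syntax tree.

For a term, let $P$ be the set of colors in use, $\chi(i)$ the vertex of color $i$, and
\[
R=\max P,\qquad L=\min\{i\in P\mid \chi(i)\to^*\chi(R)\}.
\]
Subscripts $1,2$ refer to the operands of $\oplus$. Following~\cite{AGKS17}, a term is \emph{good} if
\begin{itemize}
\item its atoms are edges $i\to j$ or $i\tc^Ij$ with $i<j$;
\item every renaming preserves the order of the colors in use;
\item at every $\oplus$ we have $R_1=L_2$ and $P_2\cap[L_1,R_1]\subseteq P_1$.
\end{itemize}
A good term is \emph{restricted} if timing atoms occur only as right operands of $\oplus$. We call a good term \emph{complete} if it denotes a TCW whose two endpoints are colored.

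\begin{theorem}\label{thm:tw}
Every member of $\TCW(\Sys)$ is denoted by a restricted $(3|X|+3)$-term in which exactly the endpoints are colored. In particular, its tree-width is at most $3|X|+2$. If $\Sys$ does not use its stack, the tree-width is at most $|X|+1$.
\end{theorem}

\begin{proof}
Fix an abstract run. Let $B(v)$ consist of $v$ and, for each clock, its last reset at or before $v$. Then $|B(v)|\le|X|+1$, every clock edge into $v+1$ starts in $B(v)$, and
\begin{equation}\label{eq:B}
u\in B(v)\text{ and }u\le p\le v\quad\Longrightarrow\quad u\in B(p).
\end{equation}
Without a stack, build the graph from left to right. With $B(v)$ colored, add the edges into $v+1$, and then forget the colors outside $B(v+1)\subseteq B(v)\cup\{v+1\}$. This takes $|X|+2$ colors.

In general, for $l<r$, let $G[l,r]$ be formed by the successor and clock edges with target in $(l,r]$ and the stack edges with both ends in $[l,r]$. By~\eqref{eq:B}, its vertices $u\le l$ lie in $B(l)$. Call $[l,r]$ \emph{sealed} if no stack edge joins a position of $(l,r)$ to one outside $[l,r]$. For each sealed interval we build a restricted term for $G[l,r]$ in which a vertex is colored iff it lies in $B(l)\cup B(r)$. For now, each position serves as its own color.

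If $r=l+1$, start from $l\to r$ and add the timing edges one by one. Otherwise, let $p$ be the pop matching $l$ if there is one before $r$, and let $p=l+1$ if not. By well-nesting, $[l,p]$ and $[p,r]$ are sealed. Combine their terms. Every vertex $u\le p$ of $G[p,r]$ lies in $B(p)$, so all shared vertices are colored on both sides and this $\oplus$ is good. The only edge that may be missing is a stack edge from $l$ to $r$, which we add. An uncolored vertex lies in $(l,p)\setminus B(p)$ or in $(p,r)\setminus B(r)$, hence outside $B(l)\cup B(r)$ by~\eqref{eq:B}. So we finish by forgetting the colors outside $B(l)\cup B(r)$. Apply this to $[0,n]$, and then forget all colors except those of $0$ and $n$.

No subterm has more than $K=3|X|+3$ colors in use, since they lie in three sets $B(\cdot)$. Recolor from the root down by increasing maps into $\{1,\dots,K\}$. The operands of $\oplus$ inherit the map of their parent. Below a $\Forget$, choose any increasing map, and insert renamings above the $\Forget$ to reach the required one. These can preserve order: move the colors down to $1,2,\dots$, smallest first, and then up to their targets, largest first.
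\end{proof}

\section{A tree automaton for validity}\label{sec:valid}

We now prove the main theorem of~\cite{AGKS17}. Tree automata are nondeterministic and bottom-up.

\begin{theorem}\label{thm:valid}
For every $K\ge2$ one can build a tree automaton $\AV$ with at most $K(M+2)^K=M^{O(K)}$ states that accepts exactly the good $K$-terms denoting a realizable TCW whose colored vertices are its two endpoints.
\end{theorem}

We first pass to bounded integer delays, and then record what a good term looks like.

\begin{lemma}\label{lem:delay}
A TCW is realizable iff there are $g_1,\dots,g_n\in\{0,\dots,M\}$ such that $\min(M,\,g_{u+1}+\dots+g_v)\in I$ whenever $u\tc^Iv$.
\end{lemma}

\begin{proof}
Since the finite bounds of $I$ are below $M$, we have $k\in I$ iff $\min(M,k)\in I$. So such delays give the realization $\mathsf{ts}(v)=g_1+\dots+g_v$. Conversely, round a realization down. Each difference moves by less than $1$ and becomes an integer, so it stays in its closed interval. For the rounded map, put $g_v=\min(M,\mathsf{ts}(v)-\mathsf{ts}(v-1))$. Truncating the summands does not change a truncated sum.
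\end{proof}

Call a good term \emph{tight} if $\Forget_i$ is applied only to subterms with $L<i<R$.

\begin{lemma}\label{lem:shape}\leavevmode
\begin{enumerate}
\item[(a)] The graph of a tight term has a $\to$-path from $\chi(L)$ to $\chi(R)$, its \emph{block}, which contains all successor edges and carries the colors $\ge L$ in increasing order. All other vertices have colors $<L$ and are called \emph{hanging}. Every timing edge ends in the block, and starts earlier in the block or at a hanging vertex. The operation $\oplus$ concatenates blocks.
\item[(b)] A good term is complete iff it is tight and $L=\min P$.
\item[(c)] In each subterm of a complete term, the block is an interval $[l,r]$ of positions of the TCW, and the hanging vertices lie to its left.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use induction. The block of $i\to j$ is that edge, and the block of $i\tc^Ij$ is its target. The unary operations keep the block. At $\oplus$, the two blocks share only the color $R_1=L_2$, so they are concatenated. A hanging vertex of $\tau_2$ stays hanging if its color is below $L_1$. Otherwise, by goodness, it is fused with a vertex of the first block that precedes the junction.

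(b) One direction follows from (a). For the other, suppose that a complete term has a $\Forget$ violating tightness, and take an innermost one. By (a), the vertex that loses its color lacks a predecessor or a successor. An uncolored vertex never gains an edge or a color, so it ends as an uncolored endpoint, a contradiction. Thus the term is tight, and $L=\min P$ because a TCW has no hanging vertex.

(c) Vertices of one subterm are never fused with each other, so its block is a subpath of the TCW. Colors increase with positions at the root, and this property passes from each node to its operands.
\end{proof}

In particular, an automaton can compute $(P,L)$ bottom-up, with $P=P_1\cup P_2$ and $L=L_1$ at $\oplus$, and check tightness as it goes. Also, since blocks are concatenated, each successor edge comes from exactly one leaf.

\mypara{Ages}
Fix a complete term and a monoid $H$ with unit $1$. Give each edge $v-1\to v$ a weight $g_v\in H$, and write $g(u,v)=g_{u+1}\cdots g_v$ for $u\le v$. In a subterm with block $[l,r]$, the \emph{age} of a colored vertex $u$ is
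\[
g(u,r)\ \text{ if $u$ is in the block},\qquad\qquad g(u,l)\ \text{ if $u$ is hanging}.
\]
At a leaf that creates $u\tc^Iv$, the age of $u$ is thus $g(u,v)$. Consider the following equations on a family of maps $d\colon P\to H$, one for each subterm.
\begin{enumerate}
\item[(E1)] At a leaf $i\to j$, the value $d(i)$ is the weight of the edge. At both kinds of leaf, $d(j)=1$.
\item[(E2)] At $\Forget$ and $\Rename$, each vertex that remains colored keeps its value.
\item[(E3)] At $\oplus$, with $m=R_1=L_2$, the block colors $i\in P$ satisfy
\[
d(i)=d_1(i)\,d_2(m)\quad(L\le i<m),\qquad\qquad d(i)=d_2(i)\quad(m\le i).
\]
\item[(E4)] At $\oplus$, the hanging colors $i$ of $\tau_1$ satisfy $d_1(i)=d(i)$, and those of $\tau_2$ satisfy
\[
d_2(i)=d(i)\,d_1(L)\quad(i<L),\qquad\qquad d_2(i)=d_1(i)\quad(L\le i<m).
\]
\end{enumerate}
Goodness ensures that $d_1(i)$ is defined wherever it is used.

\begin{lemma}\label{lem:age}
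For given weights, the ages are the only solution of \textup{(E1)--(E4)}.
\end{lemma}

\begin{proof}
The ages are a solution. Indeed, if $\oplus$ joins the blocks $[l,p]$ and $[p,r]$, the two products read $g(u,r)=g(u,p)\,g(p,r)$ and $g(u,p)=g(u,l)\,g(l,p)$, and the other equations hold by definition.

For uniqueness, (E1), (E2) and (E3) determine the values of all block colors, from the leaves up. The root has no hanging color. So (E2) and (E4) then determine the values of all hanging colors, from the root down.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
Let $H=\{0,\dots,M\}$ with the operation $\min(M,a+b)$, whose unit is $0$. The states are the triples $(P,L,d)$ with $d\colon P\to H$, so there are at most $K(M+2)^K$. The transitions maintain $(P,L)$, check tightness, and allow all values that satisfy (E1)--(E4). The weight at a successor leaf is chosen freely. At a leaf $i\tc^Ij$ we also require $d(i)\in I$. A state is accepting if $P=\{L,R\}$.

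By Lemma~\ref{lem:shape}, the components $(P,L)$ select exactly the complete terms in which only the endpoints are colored. On such a term, a run is a choice of weights together with a solution of the equations that passes the tests at the timing leaves. By Lemma~\ref{lem:age}, each choice of weights has exactly one solution, and the test for $u\tc^Iv$ reads $\min(M,\,g_{u+1}+\dots+g_v)\in I$. By Lemma~\ref{lem:delay}, some choice passes all tests iff the TCW is realizable.
\end{proof}

For example, take $M=4$ and the term $(1\to2)\oplus\bigl((2\to3)\oplus(1\tc^I3)\bigr)$, with delays $3$ and $2$. Color $1$ has age $3$ in the left leaf. By (E4), it has age $3$ in the right operand, where it hangs, and age $\min(4,3+2)=4$ in the timing leaf. These delays are accepted iff $I$ is unbounded.

\section{A tree automaton for the timed system}\label{sec:sys}

The second automaton of~\cite{AGKS17} checks that the TCW comes from $\Sys$. It never lets an endpoint be forgotten, and we make this explicit by the word ``complete''.

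\begin{theorem}\label{thm:sys}
Let $K=3|X|+3$. One can build a tree automaton $\AS$ with $(T+2)^KK^{O(K)}$ states, hence $|\Sys|^{O(K)}K^{O(|X|)}$ states, that accepts exactly the complete restricted $K$-terms denoting a member of $\TCW(\Sys)$. Every member of $\TCW(\Sys)$ is denoted by an accepted term.
\end{theorem}

\begin{proof}
The last sentence follows from the rest and Theorem~\ref{thm:tw}. The automaton checks that the term is complete using $(P,L)$, and that it is restricted using one more bit. At each leaf it guesses a transition $\delta(i)$ with the right letter for both colors, and keeps it while the vertex is colored. Guesses must agree on fused vertices, and at $i\to j$ the target of $\delta(i)$ must be the source of $\delta(j)$. They thus form a path $\delta(0)\cdots\delta(n)$, indexed by positions.

\mypara{Ages}
Read a sequence of stack operations as a word over $\{\push,\pop\}$, and let $\red$ cancel factors $\push\pop$ as long as possible. The result $\pop^a\push^b$ lists the unmatched operations. Let $H$ consist of a unit and the triples $(t,Y,z)$ of a transition, a set of clocks and a reduced word, with
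\[
(t,Y,z)\,(t',Y',z')=\bigl(t,\ Y\cup\res(t')\cup Y',\ \red(z\,\op(t')\,z')\bigr).
\]
Give $v\to v+1$ the weight $(\delta(v),\emptyset,\varepsilon)$. For $u<v$, the triple $g(u,v)$ then lists $\delta(u)$, the clocks reset strictly between $u$ and $v$, and the unmatched operations strictly between them.

The automaton stores $d$ and enforces (E1)--(E4), with one change that keeps it finite. The third component of a product is replaced by $\bot$ if it is longer than $K$, or if $z$ or $z'$ is $\bot$. The two passes of Lemma~\ref{lem:age} still produce a unique solution. By induction along them, it equals the ages, except that some third components are $\bot$.

\mypara{Tests}
The \emph{tests} of a transition are the clocks in its guard and, if it pops, the stack. A leaf $i\tc^Ij$ with $d(i)=(t,Y,z)$ \emph{serves}
\begin{itemize}
\item the clock $x$, if $x\in I$ is a condition of $\delta(j)$ and $x\in\res(t)\setminus Y$;
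\item the stack, if $\op(\delta(j))=\pop^I_c$ and $\op(t)=\push_c$ for some $c$, and $z=\varepsilon$.
\end{itemize}
We require that every timing leaf serves some test, and that every test of $\delta(v)$ is served by some leaf with target $v$. For the latter, the state records the tests served so far at the two ends of the block. A position $0<v<n$ is checked at the $\oplus$ where it becomes interior to a block. All leaves with target $v$ lie below that node, because blocks are concatenated. The position $n$ is checked at the root.

\mypara{Accepting condition}
At the root we further require that $\delta(L)=t_0$, that $\delta(R)$ ends in a final state, and that $d(L)=(t_0,Y,z)$ with $z\ne\bot$ and $\red(z\,\op(\delta(R)))=\varepsilon$.

\mypara{Correctness}
In an accepting run, $\delta$ is well nested, and its stack symbols match because every pop is served. So it is an abstract run. The two requirements on tests say that the timing edges of the term are exactly those that $\delta$ prescribes.

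Conversely, let the term denote the TCW of an abstract run, and guess that run. It suffices to show that $\bot$ occurs neither in $d(L)$ at the root nor at a leaf that creates a stack edge.

In a subterm with block $[l,r]$, call a stack edge \emph{exposed} if it has an end in $[l,r]$ but does not have both ends in $(l,r)$. An exposed edge has a colored end. This is clear if $l$ or $r$ is an end. Otherwise one end is interior and the other is outside the block. If the edge is created inside the subterm, the outer end is hanging. If not, the inner end has yet to be fused, so it is colored. Distinct stack edges have disjoint ends, so at most $K$ are exposed.

The operations unmatched in $(l,r)$ belong to distinct exposed edges. Each value $d(L)$ is computed only from values of the same kind, so none of them contains $\bot$. Now take a leaf that creates a stack edge from $u$ to $v$, and trace back the equations for the value of $u$. Apart from values $d(L)$, they involve only values of $u$, in subterms with
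\[
u<l\le v\le r\qquad\text{or}\qquad l\le u\le r\le v.
\]
There the age of $u$ describes $(u,l)$ or $(u,r)$, respectively. This is a prefix of the well-nested factor $(u,v)$, so its unmatched operations are pushes that are popped before $v$. In the first case they precede the block and are popped in it. In the second they lie in the block and are popped at $r$ or later. Either way their edges are exposed. So there are at most $K$ of them, and $\bot$ does not arise.

\mypara{Size}
We keep only states of the form that these solutions have. Thus $d(R)=1$, and $d(i)=(\delta(i),Y_i,z_i)$ for $i<R$, where $Y_i$ decreases with $i$ on the hanging colors and also on the block colors. Two thresholds per clock describe all the $Y_i$. There are at most $K(T+2)^K$ choices for $(P,L,\delta)$, $(K+1)^{2|X|}$ for the $Y_i$, $(K+1)^{2K}$ for the $z_i$, and $2\cdot4^{|X|+1}$ for the rest.
\end{proof}

\begin{theorem}\label{thm:empty}
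Let $\Sys$ be a TPDA with constants below $M$, and let $K=3|X|+3$. Then $L(\Sys)\neq\emptyset$ iff the product of $\AV$ and $\AS$ accepts some term. This product has $(MT)^{3|X|+3}\,K^{O(K)}$ states.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:valid} and~\ref{thm:sys}, an accepted term denotes a realizable member of $\TCW(\Sys)$. Conversely, both automata accept the term that Theorem~\ref{thm:tw} provides for such a member. The size is the product of the two bounds.
\end{proof}

The factor $K^{O(K)}$ depends only on the number of clocks, and a factor of this form is also present in~\cite{AGKS17}. Emptiness of the product is decidable in time polynomial in its size. The transitions and delays at the successor leaves of an accepting run give a timed witness.

\mypara{Extension to open guards}
Now allow arbitrary intervals whose finite bounds lie in $\{0,\dots,M-1\}$. Theorems~\ref{thm:tw} and~\ref{thm:sys} are unaffected. Write $\mathsf{ts}(v)=k(v)+f(v)$, with $k$ integer and non-decreasing and $0\le f(v)<1$. For $u<v$,
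\[
\mathsf{ts}(v)-\mathsf{ts}(u)\in I\iff\min\bigl(M,k(v)-k(u)\bigr)+\tfrac12\operatorname{sgn}\bigl(f(v)-f(u)\bigr)\in I,
\]
because the two numbers are equal, or lie strictly between the same consecutive integers, or both exceed $M-1$. Let the weights in $\AV$ be the truncated increments of $k$. Add to each state a total preorder on $P$, meant to compare the values of $f$, and require each node to agree with its operands on their common colored vertices. At every leaf apply the test on the right, taking $I=[0,\infty)$ for successor edges.

A realization gives an accepting run. Conversely, given an accepting run, sum the weights to get $k$, and choose $f$ in $(0,1)$ from the root down. After the root, a new vertex appears only below a $\Forget$, and by density it can be placed where the preorder prescribes. Each vertex is assigned once, and $k+f$ is a realization by Lemma~\ref{lem:age}. So Theorem~\ref{thm:valid} holds for these intervals with an extra factor $K^K$, and Theorem~\ref{thm:empty} holds as stated.

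\section{Conclusion}

A good term builds its word by concatenating blocks. The product of weights under each timing edge can therefore be computed by one upward and one downward pass, in any monoid. Realizability is the case of truncated addition, and the clock and stack disciplines are a second case. It would be interesting to carry the argument over to terms with several blocks, which arise for systems with several stacks.

\end{document}
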